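\documentclass[reprint,onecolumn,notitlepage,aps,a4paper,nofootinbib]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The converse conformal Noether theorem beyond the toroidal region}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A divergence-free field in three dimensions with a first integral is known to have a symmetry, after rescaling, on the region filled by its invariant tori and their axes. It is shown that the restriction to this region is unnecessary when the integral is analytic in some smooth chart around each point, as analytic and Morse--Bott integrals are. A symmetry then exists near every compact set free of zeros of the field. Separatrices, Reeb cylinders, open field lines and multivalued integrals are all allowed. For single-valued integrals of this class, Reeb cylinders are shown to be the only obstruction to an adapted 1-form. For general smooth integrals the converse conformal Noether theorem is false, even on a solid torus and even when the differential of the integral vanishes only to finite order.
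\end{abstract}

\maketitle

\section{Introduction}

Two structures make a magnetic field $B$ tractable: a flux function, whose level sets contain the field lines, and a volume-preserving symmetry. A symmetry produces a possibly multivalued flux function \cite{HM,BDM}, in analogy with Noether's theorem. This paper concerns the opposite implication, in the framework of Perrella, Duignan and Pfefferl\'e \cite{PDP}. Throughout, $M$ is a 3-manifold, with or without boundary, and all objects are $C^\infty$.

\begin{definition}[\cite{PDP}]
A \emph{flux system} $(B,\nu,\mu)$ on $M$ consists of a volume form $\mu$, a vector field $B$ preserving it, and a closed 1-form $\nu$ with $\nu(B)=0$. It is \emph{tangential} if $B$ is tangent to $\partial M$ and $\nu$ pulls back to zero on $\partial M$. A \emph{conformal symmetry} is a vector field $u$, together with a function $f>0$, such that
\begin{equation}\label{eq:sym}
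\iota_u\iota_B\mu=\nu,\qquad \Lie_u(f\mu)=0.
\end{equation}
A 1-form $\eta$ is \emph{adapted} if $\eta(B)>0$ and $d\eta\wedge\nu=0$.
\end{definition}

Equations \eqref{eq:sym} imply $[u,B/f]=0$ and $\nu(u)=0$. The assertion that every flux system has a conformal symmetry is put forward in \cite{PDP} as the ideal converse to Noether's theorem. Two things are proved there. First, an adapted 1-form gives a conformal symmetry, with $f=\eta(B)$ and $\iota_u(f\mu)=\nu\wedge\eta$. Second, a tangential flux system has an adapted 1-form on its \emph{toroidal region} $\TT$. This open set is the union of the \emph{regular tori}, the compact leaves of $\ker\nu$ on which neither $\nu$ nor $B$ vanishes, and of the \emph{axes}, the periodic orbits in $\{\nu=0\}$ with a punctured neighbourhood covered by regular tori.

The toroidal region omits every separatrix, so the result says nothing about passing from a magnetic island to its surroundings. It is also shown in \cite{PDP} that a Reeb cylinder can exclude a global adapted 1-form without excluding a symmetry. The global existence of both objects is left open there. We settle it for symmetries, and for adapted 1-forms when $\nu$ is exact, under the following local condition.

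\begin{definition}
The form $\nu$ is of \emph{analytic type} at $p$ if, in some smooth chart centred at $p$, its coefficients are convergent power series, not all zero.
\end{definition}

The charts need not be analytically compatible, and $B$ and $\mu$ need not be analytic in them. The condition holds wherever $\nu\neq0$ and at interior Morse--Bott zeros. It holds everywhere if $M$ is connected and $\nu\not\equiv0$ is real analytic. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(B,\nu,\mu)$ be a tangential flux system on $M$ and let $C\subset M$ be compact. Assume that $B$ has no zero in $C$ and that $\nu$ is of analytic type on $C\setminus\TT$. Then there is a conformal symmetry on a neighbourhood of $C$.
\end{theorem}

If $M$ is compact, the choice $C=M$ gives a global symmetry. In general $C$ need not be invariant, and field lines may enter and leave it freely. The proof cannot go through adapted 1-forms alone, and our second result says exactly when these exist.

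\begin{definition}\label{def:Reeb}
Let $R\cong\mathbb{S}^1\times\R$ be an embedded $B$-invariant cylinder in which every orbit runs from the end $-\infty$ to the end $+\infty$. Suppose that the circles $\mathbb{S}^1\times\{t\}$ converge to periodic orbits $\gamma_\pm$ as $t\to\pm\infty$. We call $R$ a \emph{Reeb cylinder} if these circles, oriented alike, wind along one of $\gamma_\pm$ in the direction of $B$ and along the other against it.
\end{definition}

We use open cylinders because the closure of a separatrix need not be smooth.

\begin{theorem}\label{thm:eta}
In Thm.~\ref{thm:main}, assume also that $\nu$ is exact. Then there is an adapted 1-form on a neighbourhood of $C$ if and only if $C$ contains no Reeb cylinder.
\end{theorem}

Both theorems have a version for non-compact manifolds. Its special case $M=\TT$ is the existence theorem of \cite{PDP}.

\begin{corollary}\label{cor:global}
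Let $(B,\nu,\mu)$ be a tangential flux system with $B$ nowhere zero. Assume that $\nu$ is of analytic type on $M\setminus\TT$ and that the components of this set are compact. Then there is a conformal symmetry on all of $M$. If $\nu$ is exact near each of these components and none of them contains a Reeb cylinder, there is an adapted 1-form on all of $M$.
\end{corollary}

Our last result disproves the unrestricted converse and rules out three natural strengthenings of Thm.~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
There are tangential flux systems $(B,d\psi,\mu)$, with $B$ nowhere zero, of each of the following kinds.
\begin{enumerate}
\item The system is smooth, $M$ is a compact solid torus, $d\psi$ has a non-zero $11$-jet at every point, and there is no conformal symmetry.
\item The system is analytic, $M=\R^2\times\mathbb{S}^1$, $d\psi$ has no zeros, and there is no conformal symmetry on $M$.
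\item The system is analytic, $M$ is a compact solid torus, and there is no conformal symmetry with $u$ and $f$ analytic.
\end{enumerate}
\end{theorem}

Regular level sets are also studied in \cite{LY,PPS,MS}. The closest work on singular level sets is that of Cieliebak and Volkov \cite{CV}. They construct closed 1-forms, positive on the flow, near the singular levels of the analytic Bernoulli function of a steady Euler flow. Such a flow has a symmetry from the outset, its vorticity, and it has no Reeb cylinders (see also \cite{PRT}). Thm.~\ref{thm:eta} extends their construction and uses their normalisation of periods. Our normal form for return maps is a relative of the circle actions found by Zung \cite{Zung} in analytic integrable systems. Smooth results of this kind are known for homogeneous \cite{Mak}, parabolic \cite{KM} and $A_k$ \cite{MV} singularities.

The proof of Thm.~\ref{thm:main} divides the periodic orbits outside $\TT$ into fast and slow ones. Near a fast orbit, the linear equations behind \eqref{eq:sym} have a compactly supported solution with $f\geq0$, so no gluing is needed. A slow orbit forces its entire component to be periodic, and an adapted 1-form is then available.

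In Sec.~\ref{sec:reduction} the problem is reduced to the leaves trapped in $C$. Periodic orbits are analysed in Sec.~\ref{sec:orbits}. Thms.~\ref{thm:main}, \ref{thm:eta} and \ref{thm:sharp} are proved in Secs.~\ref{sec:main}, \ref{sec:eta} and \ref{sec:examples} respectively, and Sec.~\ref{sec:discussion} discusses what remains open.

\section{Reduction to the trapped leaves}\label{sec:reduction}

This section uses no analyticity. We put \eqref{eq:sym} in linear form, discard the orbits and leaves which escape from $C$, and cut what remains along regular tori.

From now on we remove the zeros of $B$ from $M$, which does not change $\TT$. We write $\TT^2$ for the union of the regular tori. Two facts from \cite[Sec.~III\,B]{PDP} will be used. The set $\TT^2$ is open, and each regular torus has a product neighbourhood foliated by regular tori. Near each regular torus and each axis there is a closed 1-form which is positive on $B$.

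\subsection{The linear problem}

Put $\beta=\iota_B\mu$. Through $\vartheta=\iota_u(f\mu)$, conformal symmetries correspond to the solutions of
\begin{equation}\label{eq:linear}
d\vartheta=0,\qquad \iota_B\vartheta=-f\nu
\end{equation}
with $f>0$. An adapted 1-form gives the solution $\vartheta=\nu\wedge\eta$, $f=\eta(B)$.

Call a vector field $u$ \emph{Hamiltonian} if $\iota_u\beta=\nu$. Every 1-form $\eta$ with $\eta(B)>0$ defines one by $\iota_u\mu=\nu\wedge\eta/\eta(B)$, and any two differ by a multiple of $B$. A Hamiltonian field is tangent to $\partial M$. Its flow preserves $\beta$ and $\nu$, so it permutes the oriented orbits of $B$. At zeros of $\nu$ it is parallel to $B$. Elsewhere $u$ and $B$ span $\ker\nu$, whose leaves in $\{\nu\neq0\}$ we call \emph{regular leaves}.

A set is \emph{saturated} if it is closed, $B$-invariant, and contains each regular leaf that it meets. Let $\Lambda$ be compact and saturated. A point of $\Lambda$ is \emph{covered} if \eqref{eq:linear} has a solution near $\Lambda$ with $f\geq0$ everywhere and $f>0$ at that point.

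\begin{lemma}\label{lem:covered}
The set of covered points is open in $\Lambda$, is $B$-invariant, and contains each regular leaf that it meets. If it equals $\Lambda$, there is a conformal symmetry near $\Lambda$.
\end{lemma}

\begin{proof}
Openness is clear. The flows of $B$ and of a Hamiltonian field preserve $\Lambda$ and $\nu$, and they multiply $B$ by positive functions. Hence they act on the solutions with $f\geq0$. For the last claim, add finitely many solutions.
\end{proof}

\subsection{Escaping orbits and leaves}

\begin{lemma}\label{lem:transport}
Let $v$ be a vector field tangent to $\partial M$, let $A$ be compact, and let $I$ be the largest $v$-invariant subset of $A$.
\begin{enumerate}
\item If a 3-form $e$ vanishes near $I$, then $\Lie_vm=e$ has a solution $m$ near $A$. If $\nu(v)=0$ and $e\in\nu\wedge\Omega^2(M)$, one can take $m\in\nu\wedge\Omega^2(M)$.
\item If $v$ preserves a positive multiple of $\mu$ near $I$, then it preserves one near $A$.
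\end{enumerate}
\end{lemma}

\begin{proof}
Cut $v$ off away from $A$, so that its flow $\phi_t$ is complete. For a 3-form $e$ and $T\in\R$ put
\[m_T(e)=\int_0^T(\phi_t)_*e\,dt,\qquad\text{so that}\qquad \Lie_vm_T(e)=e-(\phi_T)_*e.\]
Each $p\in A\setminus I$ has a time $T$ with $\phi_T(p)\notin A$. If $e$ is supported close to $p$, then $(\phi_T)_*e$ vanishes near $A$. A partition of unity gives claim 1. When $\nu(v)=0$, all these operations preserve $\nu\wedge\Omega^2(M)$.

For claim 2, let $m_0$ be the given form. Let $A^+$ and $A^-$ be the compact sets of points whose forward, respectively backward, orbit stays in $A$. The sets $\phi_{\pm T}(A^\pm)$ decrease to $I$ as $T\to\infty$. So for large $T$ the form $\phi_{\pm T}^*m_0$ is defined and invariant near $A^\pm$. Both forms equal $m_0$ near $I=A^+\cap A^-$. Hence there is a positive 3-form $m_1$ on $M$ such that $e=-\Lie_vm_1$ vanishes near $A^+\cup A^-$.

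It remains to solve $\Lie_vm=e$ near $A$ with $m\geq0$, since $m_1+m$ is then invariant. We may suppose that $e$ is supported close to a point which lies outside $A$ at two times $T'<0<T$. Write $e=e_1-e_2$, where $e_1,e_2\geq0$ are also supported close to that point, and take $m=m_T(e_1)-m_{T'}(e_2)$.
\end{proof}

Let $\Lambda_0$ be the largest $B$-invariant subset of $C$. The \emph{core} $\Lambda$ of $C$ is the union of $\Lambda_0\cap\{\nu=0\}$ and the regular leaves contained in $\Lambda_0$.

\begin{proposition}\label{prop:core}
The core is compact and saturated. If a conformal symmetry exists near $\Lambda$, then one exists near $C$. The same holds for adapted 1-forms.
\end{proposition}

\begin{proof}
We claim that $\Lambda$ is the largest $u$-invariant subset of $\Lambda_0$, for any Hamiltonian field $u$. It is clearly $u$-invariant. Conversely, suppose $\nu|_p\neq0$ and the $u$-orbit of $p$ lies in $\Lambda_0$. The union of the $B$-orbits through this $u$-orbit lies in the compact set $\Lambda_0$. It is invariant under both flows, because the flow of $u$ permutes $B$-orbits. It is therefore the whole leaf of $p$. This proves the claim and the first assertion.

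Given a conformal symmetry near $\Lambda$, extend its germ $u$ to a Hamiltonian field on $M$. By Lem.~\ref{lem:transport}(2), $u$ preserves some $f\mu$ near $\Lambda_0$. Extend the germ of $f$ to a positive function on $M$ and put $\vartheta=\iota_u(f\mu)$. Then $d\vartheta$ vanishes near $\Lambda_0$, so Lem.~\ref{lem:transport}(1) gives $m$ with $d\iota_Bm=d\vartheta$ near $C$. The pair $(\vartheta-\iota_Bm,f)$ solves \eqref{eq:linear} near $C$.

Given an adapted 1-form near $\Lambda$, extend its germ to a form $\eta'$ on $M$ with $\eta'(B)>0$, and use the Hamiltonian field of $\eta'$ above. Then $\vartheta=\nu\wedge\eta$ with $\eta=f\eta'/\eta'(B)$, and we can take $m=\nu\wedge\kappa$. The closed form $\vartheta-\iota_Bm$ equals $\nu\wedge(\eta+\iota_B\kappa)$, so $\eta+\iota_B\kappa$ is adapted.
\end{proof}

\subsection{Cutting along regular tori}

A \emph{piece} of a saturated set $\Lambda$ is a regular torus in $\Lambda$ or a connected component of $\Lambda\setminus\TT^2$. Pieces are saturated, and an axis which meets $\Lambda$ is a piece.

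\begin{lemma}\label{lem:cutoff}
Let $K$ be a compact piece of a saturated set $\Lambda$ and $U$ an open neighbourhood of $K$. Near $\Lambda$ there is a function $\chi\geq0$, supported in $U$ and equal to $1$ near $K$, whose differential is everywhere a multiple of $\nu$.
\end{lemma}

\begin{proof}
For a regular torus, use a product neighbourhood. Otherwise $K$ is a compact component of the locally compact space $F=\Lambda\setminus\TT^2$. So there is a compact, relatively open set $F_0\subset F$ with $K\subset F_0\subset U$. Choose $\chi_0:M\to[0,1]$, equal to $1$ near $F_0$ and compactly supported in $U\setminus(F\setminus F_0)$. Then $\Lambda\cap\supp d\chi_0$ is a compact subset of $\TT^2$, and so is the union $E$ of the tori which meet it.

Average $\chi_0$ over each regular torus, using the area of a Riemannian metric. The average is smooth on $\TT^2$ and agrees with $\chi_0$ near every point of $(\Lambda\cap\TT^2)\setminus E$. Taking the average near $\Lambda\cap\TT^2$ and $\chi_0$ near $\Lambda\setminus E$ defines a function $\chi_1$ near $\Lambda$, with $d\chi_1$ a multiple of $\nu$. On $\Lambda$ it has compact support and equals $1$ only at points of $U$. Hence $\chi_1\leq1-2\epsilon$ on $\Lambda\setminus U$ for some $\epsilon>0$. Compose $\chi_1$ with a non-negative function which vanishes below $1-\epsilon$ and equals $1$ at $1$, and shrink the domain.
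\end{proof}

A solution of \eqref{eq:linear} satisfies $\nu\wedge\vartheta=0$, as contraction with $B$ shows. It therefore remains a solution after multiplication by $\chi$. In particular, \emph{a piece is covered if there is an adapted 1-form near it}. Such forms will often come from Schwartzman's averaging argument \cite{Schwartzman}.

\begin{lemma}\label{lem:average}
Let $K$ be compact and $B$-invariant, and let $\eta_0$ be a closed 1-form near $K$. Suppose that each point of $K$ starts a forward orbit segment on which $\eta_0$ has positive integral. Then there is a closed 1-form near $K$ which is positive on $B$.
\end{lemma}

\begin{proof}
By compactness the segments can be chosen with bounded durations and with integrals bounded below by a positive constant. Concatenating them shows that, for large $T$, the integral is positive on every segment in $K$ of duration $T$. Take $\int_0^T(\phi^B_t)^*\eta_0\,dt$.
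\end{proof}

\section{Periodic orbits outside the toroidal region}\label{sec:orbits}

Here we describe the return map of a periodic orbit of analytic type and give the two constructions on which the main theorem rests. The proof of the normal form is postponed to Sec.~\ref{sec:normalform}. Standard facts on analytic plane curves \cite{Milnor,Wall} are used freely.

\subsection{The return map}

Let $M_0$ be the set of points near which $\nu=\pm d(\rho^k)$, for some $k\geq1$ and some submersion $\rho$ vanishing at the point. This set is open and $B$-invariant, and it contains $\{\nu\neq0\}$. The levels of the functions $\rho$ form a foliation of $M_0$. Its leaves are the regular leaves and the \emph{critical leaves}. The latter are the components of $M_0\cap\{\nu=0\}$, which is an embedded surface closed in $M_0$.

Suppose that $\nu$ is of analytic type at $p$. In an analytic chart, take a small coordinate disc $D$ centred at $p$ and transverse to $B$ (a half-disc if $p\in\partial M$). On $D$ we have $\nu=d\psi$, with $\psi$ analytic, non-constant and $\psi(0)=0$. In a flow box, $\nu$ is the pullback of $d\psi$. Write
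\[\psi=\Psi(\rho),\qquad\Psi(\rho)=\pm\rho^k,\]
where $\rho$ is analytic and the multiplicities of its irreducible factors have greatest common divisor $1$. The zero set of $\psi$ consists of $0$ and finitely many half-branches. It contains all critical points of $\psi$, and the reduced curve is smooth away from $0$. Hence
\begin{equation}\label{eq:isolated}
D\setminus\{0\}\subset M_0.
\end{equation}

Now let $p$ lie on a periodic orbit $\gamma$. If there are no half-branches, then $\psi$ has a strict extremum and $\gamma$ is an axis. \emph{For the rest of this section, periodic orbits are of analytic type and are not axes.} The half-branches then cut $D$ into open \emph{sectors}. The return map $P$ preserves $\psi$ and the area form $\omega=\beta|_D$. It preserves orientation, so it permutes the half-branches and the sectors by a cyclic rotation, of order $q=q_\gamma$ say. For a half-disc, $q=1$. Put $Q=P^q$. This map preserves each half-branch and each sector, and hence preserves $\rho$. Define $X$ by $\iota_X\omega=d\rho$.

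\begin{proposition}\label{prop:return}
Near $0$ we have $Q(z)=\phi^X_{s(z)}(z)$, where $s=S(\rho)+r$ and $s(0)X(0)=0$. Here $S$ is smooth, $r$ vanishes on $\{\rho=0\}$, and on each sector $r$ is a smooth function of $\rho$ which is flat at $\rho=0$.
\end{proposition}

Flatness implies that $r/\rho^j$, extended by zero, is smooth for every $j\geq0$. At points $z\in D$ with $d\psi\neq0$, called \emph{regular points}, put
\[\sigma(z)=\frac{s(z)}{\Psi'(\rho(z))}.\]
This is the time taken by the Hamiltonian flow of $\psi$ to go from $z$ to $Q(z)$.

\begin{definition}
The orbit $\gamma$ is \emph{slow} if $S(\rho)=O(\rho^k)$, and \emph{fast} otherwise.
\end{definition}

For a slow orbit, $\sigma$ extends smoothly to $D$ and vanishes on $\{\rho=0\}$, and $Q$ fixes this set pointwise. For a fast orbit, $s$ is $\rho^j$ times a unit for some $j\leq k-1$. Then
\[a=\Psi'(\rho)/s\]
extends smoothly to $D$, and $|\sigma|$ is bounded away from zero. Thus the type can be read from $\sigma$ and does not depend on the choices. An orbit on which $\nu\neq0$ has $k=q=1$ and $S(0)=0$, so it is slow.

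Near $0$, the field $sX$ vanishes on a given half-branch either identically or nowhere. So a half-branch is \emph{fixed} pointwise by $Q$, or is \emph{attracted} to $0$, or is \emph{repelled} from $0$. If $\gamma\subset M_0$, then $X(0)\neq0$ and all half-branches are fixed.

Finally, let $z\neq0$ be a fixed point of $Q$ near $0$. Its period under $P$ is exactly $q$. Its return map $Q$ preserves each side of the level curve through $z$, so its orbit $\gamma'$ has $q_{\gamma'}=1$. The function $\sigma$ of $\gamma'$ is the restriction of that of $\gamma$.

\subsection{Fast orbits}

The next construction is modelled on the closed forms which Sullivan \cite{Sullivan} associates with closed transversals. Here the core of the tube is an orbit on which $\nu$ vanishes.

\begin{lemma}\label{lem:fast}
If $\gamma$ is fast, then \eqref{eq:linear} has a solution on $M$, compactly supported near $\gamma$, with $f\geq0$ everywhere and $f>0$ on $\gamma$.
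\end{lemma}

\begin{proof}
Rescale $B$ near $\gamma$ to a field $\hat B$ whose first return time to $D$ is $1/q$. Let $\Phi_t$ be the flow of $sX$. It fixes $0$ and preserves $\psi$, and $\Phi_1=Q$. The map
\[\Gamma(z,t)=\phi^{\hat B}_t(\Phi_{-t}(z))\]
is $1$-periodic in $t$. It defines a local diffeomorphism $D'\times\R/\Z\to M$ for a small disc $D'$. Under $\Gamma$, the field $\hat B$ lifts to $\partial_t+sX$ and $\nu$ lifts to $d\psi$.

Let $\chi\geq0$ be compactly supported in $D'$, with $\chi(0)>0$. The form $-\chi a\,\omega$ on $D'\times\R/\Z$ is closed, being pulled back from a surface, and
\[\iota_{\partial_t+sX}(-\chi a\,\omega)=-\chi as\,d\rho=-\chi\,d\psi.\]
Push it forward by $\Gamma$, summing over the sheets.
\end{proof}

\subsection{Compact families of periodic orbits}

Cohomology is \v Cech cohomology with real coefficients \cite{Bredon}. Every class on a compact subset of $M$ is represented by a closed form on a neighbourhood.

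\begin{lemma}\label{lem:circle}
Let $Y$ be a compact union of periodic orbits. Suppose that, for each $\gamma\subset Y$, the map $Q$ fixes all points of $Y\cap D$ near $0$.
\begin{enumerate}
\item If $Y$ is a closed 3-manifold, it carries an adapted 1-form.
\item If $Y$ contains no closed 3-manifold, there is a closed 1-form $\eta_0$ near $Y$ with $\int_\gamma\eta_0=1/q_\gamma$ for all $\gamma\subset Y$.
\end{enumerate}
In particular, if $Y$ is connected, there is an adapted 1-form near $Y$.
\end{lemma}

\begin{proof}
On each $\gamma\subset Y$, let $\tau$ be $q_\gamma$ times the minimal period. Near $\gamma$, this function is the $q_\gamma$-th return time to $D$. So $\tau$ is continuous, and $\tau B$ generates a circle action on $Y$. In case 1 the action is smooth. Averaging gives an invariant 1-form $\eta$ with $\eta(\tau B)=1$. Then $\iota_Bd\eta=0$, and so $d\eta\wedge\nu=0$.

In case 2, let $\pi:Y\to Z$ be the orbit map. The space $Z$ is locally the quotient of a compact planar set by a finite cyclic group acting freely off one point, so $\dim Z\leq2$. Integration over the parametrised orbits of the action identifies $R^1\pi_*\R$ with the constant sheaf $\R$. The Leray spectral sequence gives an isomorphism $H^2(Z)\cong H^3(Y)$ and an exact sequence
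\[H^1(Y)\longrightarrow H^0(Z)\longrightarrow H^2(Z).\]
Small neighbourhoods of $Y$ have no closed component, so $H^3(Y)=0$. Hence the constant function $1$ comes from a class in $H^1(Y)$, as required. The last assertion follows from Lem.~\ref{lem:average}.
\end{proof}

\subsection{Proof of Prop.~\ref{prop:return}}\label{sec:normalform}

If $X(0)\neq0$, choose coordinates $(\theta,\rho)$ with $\omega=d\theta\wedge d\rho$. Then $X=\partial_\theta$. Since $Q$ preserves $\rho$ and $\omega$, it has the form $(\theta+S(\rho),\rho)$ with $S(0)=0$. Assume from now on that $X(0)=0$.

\emph{Step 1: a formal logarithm} (compare \cite{Takens}). The linear map $DQ(0)$ preserves the tangent ray of a half-branch and has determinant $1$, so its eigenvalues are positive. The same is then true of the automorphism $Q^*$ of each algebra of jets at $0$. By the Jordan decomposition, its logarithm with real spectrum is a derivation. These derivations define a formal vector field $\hat X$ whose time-one map is the Taylor series of $Q$.

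The Taylor coefficients of $\exp(t\hat X)^*\rho$ and $\exp(t\hat X)^*\omega$ are exponential polynomials in $t$ with real exponents. They are constant on $\Z$, hence constant. Therefore $\iota_{\hat X}\omega=dG$ for a formal series $G$ with $G(0)=0$ and $dG\wedge d\rho=0$.

\emph{Step 2: $G$ is a series in $\rho$.} This is a case of the factorisation theorem of Mattei and Moussu \cite{MM}, and we recall a proof. Suppose $G\neq0$. Blow up the origin over $\mathbb{C}$, and continue until the curve $G\rho=0$ has normal crossings. At a crossing, $\rho=x^{i}y^{j}$ and $G=x^{i'}y^{j'}$ up to units. The equation $d\log\rho\wedge d\log G=0$ gives $ij'=i'j$. The exceptional divisor is connected, both functions vanish on it, and it meets every branch. So the multiplicities of $G$ are one positive constant times those of $\rho$. The latter have greatest common divisor $1$, so the constant is an integer and $\rho$ divides $G$. Apply the same argument to $G/\rho$ minus its constant term, and iterate. This gives $G\in\R[[\rho]]$.

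By Borel's theorem there is a smooth $S$ such that $S(\rho)X$ has Taylor series $\hat X$. The map
\[Q_1=\phi^X_{-S(\rho)}\circ Q\]
preserves $\rho$, $\omega$ and each sector, and $Q_1-\mathrm{id}$ is flat at $0$.

\emph{Step 3: the flat remainder.} Let $V$ be a sector of a small round disc. For small $c$ of the appropriate sign, the level $V\cap\{\rho=c\}$ meets the boundary circle transversally in exactly two points. It has no closed component, because $V$ is simply connected and contains no critical point. So it is a single arc, and the same holds in any smaller disc. Consequently $Q_1(z)=\phi^X_{r(z)}(z)$ for a unique smooth function $r$ on $V$ near $0$. Since $Q_1$ preserves $X$, the function $r$ is constant along the arcs, so it is a function of $\rho$.

Choose an analytic arc $\zeta(t)$ with $\zeta(0)=0$, lying in $V$ for $t>0$, and parametrised so that $|\rho(\zeta(t))|=t^n$. Then $|X(\zeta(t))|\geq ct^{n-1}$ for some $c>0$. For small $c'>0$, the ball of radius $c't^n$ about $\zeta(t)$ lies in $V$, and $X$ varies on it by $O(t^n)$. The level of $\rho$ through its centre is thus one almost straight arc. The point $Q_1(\zeta(t))$ lies on this arc at distance $O(t^\infty)$ from the centre. Hence $\tilde r(t)=r(\zeta(t))$ is $O(t^\infty)$.

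Now differentiate $\phi^X_{\tilde r(t)}(\zeta(t))=Q_1(\zeta(t))$ a total of $j$ times. Up to an error $O(t^\infty)$, this expresses $\tilde r^{(j)}(t)X(Q_1\zeta(t))$ as a sum of terms, each containing a factor $\tilde r^{(i)}$ with $0\leq i<j$. By induction, every derivative of $\tilde r$ is $O(t^\infty)$. So $r$ is flat as a function of $\rho=\pm t^n$. The identity $Q=\phi^X_{S(\rho)+r}$ holds on every sector, and by continuity on a neighbourhood of $0$. \qed

\section{A conformal symmetry exists near every compact set}\label{sec:main}

In this section we prove Thm.~\ref{thm:main}. Let $\Lambda$ be the core of $C$. We fix a piece $K$ of $\Lambda$ which is neither a regular torus nor an axis. Then $\nu$ is of analytic type on $K$, and every regular leaf in $K$ is non-compact. By \eqref{eq:isolated} and compactness, $K\setminus M_0$ is a finite union of periodic orbits. We call them the \emph{vertices} of $K$.

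\subsection{The leaves in a piece}

Let $L\subset K$ be a regular leaf and $u$ a Hamiltonian field. The 1-form $\alpha$ on $L$ with $\alpha(B)=0$ and $\alpha(u)=1$ does not depend on $u$. It is closed, because $[u,B]$ is parallel to $B$. If $L$ is a cylinder, define its \emph{width} $w(L)$ as the absolute value of the period of $\alpha$ on a generator of $\pi_1(L)$.

For $z\in D$ near a periodic orbit, let $\ell_z$ be the loop which follows $B$ from $z$ to $Q(z)$ and returns along the trajectory of $sX$.

\begin{lemma}\label{lem:width}
Every regular leaf $L\subset K$ is a plane or a cylinder. In a cylinder of width zero, all orbits are periodic. A cylinder of positive width has no periodic orbit and contains an embedded circle transverse to $B$. If $L$ contains a point $z\in D$ close to a periodic orbit $\gamma\subset K$, then $L$ is a cylinder and $w(L)=|\sigma(z)|$.
\end{lemma}

\begin{proof}
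Let $\hat L$ be the smallest cover of $L$ on which $\alpha$ is exact. Its deck group is the abelian group of periods. Since $u$ is complete on $L$, its flow identifies $\hat L$ with $O\times\R$, where $O$ is a level of the primitive of $\alpha$. As $\hat L$ is connected, $O$ is a single orbit. So $\pi_1(L)$ is solvable. It is also free, because $L$ is non-compact. As $L$ is orientable, it is a plane or a cylinder.

If the width is zero, then $L=\hat L$ and $O$ is a circle. If the width is $w>0$, then $L$ is a bundle over $\R/w\Z$ whose fibres are non-periodic orbits, and a section is a transverse circle.

The loop $\ell_z$ is simple, because the points $P^i(z)$ with $0<i<q$ lie in other sectors or half-branches than $z$. The integral of $\alpha$ over it is $-\sigma(z)$, so it is essential in $L$ if $\sigma(z)\neq0$. If $\sigma(z)=0$, it is a periodic orbit, which cannot bound a disc in $L$ since $B$ has no zeros. In both cases $L$ is a cylinder and $\ell_z$ generates $\pi_1(L)$.
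\end{proof}

We will use Schwartz's theorem \cite{Schwartz}: a compact minimal set of a $C^2$ flow on a surface is a fixed point, a periodic orbit, or a torus.

\begin{lemma}\label{lem:cases}
One of the following holds.
\begin{enumerate}
\item[(a)] $K$ lies in a compact critical leaf.
\item[(b)] $K$ is a closed 3-manifold, $\nu$ has no zero in $K$, and all leaves are dense in $K$.
\item[(c)] $K$ meets no compact leaf, the closure of each regular leaf in $K$ contains a vertex, and the closure of each orbit in $K\cap\{\nu=0\}$ contains a periodic orbit.
\end{enumerate}
In case (a), there is a closed 1-form near $K$ which is positive on $B$.
\end{lemma}

\begin{proof}
Suppose that $K$ meets a compact critical leaf $L$. The submersions $\rho$ along $L$ are unique up to sign. On a tubular neighbourhood, or on a double cover of it, they define one function. The lift of $L$ is then a regular torus of $(B,d\rho,\mu)$. It follows that the leaves near $L$ are regular tori, so $K\subset L$. Moreover there is a closed 1-form positive on $B$ near the lift, and its average over the deck group descends. Assume from now on that $K$ meets no compact critical leaf.

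A minimal set in $K\cap\{\nu=0\}$ is a vertex or lies in a critical leaf. By Schwartz's theorem it is a periodic orbit.

Let $L\subset K$ be a regular leaf. If $\bar L$ contains a zero of $\nu$ in $M_0$, then it contains the critical leaf through that zero. This leaf is non-compact and closed in $M_0$, so its closure contains a vertex. Hence (c) holds unless $\nu$ has no zero on some $\bar L$.

Such an $\bar L$ avoids $\partial M$, since otherwise it would contain a compact regular leaf in $\partial M$. Let $g_t$ be the local flow of a field $N$ with $\nu(N)=1$ near $\bar L$. For small $t$ it preserves $\nu$ near $\bar L$, so it maps $L$ into a leaf. Since $L$ is non-compact, it meets some foliation chart in infinitely many plaques. Thus $g_{\pm t}(L)\subset L$ for arbitrarily small $t>0$. By iteration and passage to the limit, $g_t(\bar L)\subset\bar L$ for all small $t$. So $\bar L$ is open and equals $K$. Every leaf in $K$ has the form $g_t(L)$, which gives (b).
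\end{proof}

The next proposition is the central step. It rests on a gap in the possible widths.

\begin{proposition}\label{prop:dichotomy}
In case (c), either every periodic orbit in $K$ is fast, or $K$ consists of slow periodic orbits and satisfies the hypothesis of Lem.~\ref{lem:circle}.
\end{proposition}

\begin{proof}
Each regular leaf $L\subset K$ passes arbitrarily close to a vertex, so it is a cylinder. By Lem.~\ref{lem:width}, $w(L)=0$ if that vertex is slow. If the vertex is fast, $w(L)$ is at least a positive constant depending only on the vertex. There are finitely many vertices, so for some $c>0$,
\begin{equation}\label{eq:gap}
w(L)\in\{0\}\cup[c,\infty)\quad\text{for every regular leaf }L\subset K.
\end{equation}

Let $Y$ be the union of the slow orbits in $K$. It contains each regular leaf that it meets, by Lem.~\ref{lem:width}. Let $\gamma\subset K$ be periodic and let $z\in K\cap D$ be close to $0$.

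Suppose that $\gamma$ is slow. If $z$ is regular, its leaf has width $|\sigma(z)|<c$, so $\sigma(z)=0$ by \eqref{eq:gap}. Otherwise $\rho(z)=0$. In both cases $Q(z)=z$ and the smooth extension of $\sigma$ vanishes at $z$, so the orbit of $z$ is slow. Thus $Y$ is open in $K$, and the condition on $Q$ in Lem.~\ref{lem:circle} holds along $Y$.

Suppose that $\gamma$ is fast. If $z$ is regular, its leaf has positive width, so $z$ is not periodic. Otherwise $z$ is $0$ or lies on a half-branch. If it is periodic, then $Q(z)=z$, and its orbit is fast because $|\sigma|$ is bounded below. Thus $\bar Y$ contains no fast orbit.

Let $p\in\bar Y$. Let $O$ be the leaf of $p$ if $\nu|_p\neq0$, and its orbit otherwise. Then $\bar O\subset\bar Y$. By (c), $\bar O$ contains a periodic orbit, which must be slow. Since $Y$ is open in $K$, the set $O$ meets $Y$, and so $p\in Y$. Hence $Y$ is open and closed in the connected set $K$.
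\end{proof}

\subsection{Dense leaves}

Case (b) occurs only for non-exact $\nu$. Two classical results are needed for it. A closed orientable 3-manifold with a smooth foliation by planes is diffeomorphic to $\mathbb{T}^3$ \cite{Rosenberg}. Two cohomologous, nowhere vanishing closed 1-forms on a closed 3-manifold are isotopic \cite{LB}.

\begin{lemma}\label{lem:dense}
In case (b), every point of $K$ is covered.
\end{lemma}

\begin{proof}
The flow $g_t$ above permutes the leaves transitively. Suppose first that they are cylinders. The function $t\mapsto w(g_t(L))$ is continuous and has arbitrarily small periods, so it is constant. If it is zero, all orbits are periodic and all the functions $\sigma$ vanish, so Lem.~\ref{lem:circle} applies.

If it is positive, let $c(t)$ be a circle in a leaf, transverse to $B$. The map $(x,y,t)\mapsto g_x(\phi^B_y(c(t)))$ gives coordinates near this circle in which $\nu=dx$ and $dy(B)>0$. For a bump function $\chi\geq0$, the form $\chi(x,y)\,dx\wedge dy$ solves \eqref{eq:linear} with $f=\chi\,dy(B)$. So some point is covered. Since every leaf is dense, Lem.~\ref{lem:covered} shows that all points are covered.

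Suppose now that the leaves are planes. By the results quoted, we may take $K=\R^3/\Z^3$ and $\nu$ constant, with normal vector $n$. After rescaling $B$, we may take $\mu$ constant too. For $j\in\Z^3\setminus\{0\}$, the $j$-th Fourier coefficient of $B$ is orthogonal to $j$ and $n$. These vectors are independent, so the coefficient is a multiple of $n\times j$. Thus each non-constant mode has a bounded stream function on every leaf.

On a leaf write $B=(h_y,-h_x)$ in Euclidean coordinates. The Fourier series of $B$ converges uniformly, so $h(z)=h_0(z)+o(|z|)$, where $h_0$ is the linear stream function of the mean of $B$. Since $|\nabla h|$ is bounded below, $h$ grows linearly along its gradient lines, and so $h_0\neq0$. Rotate the coordinates, in the same way on all leaves, so that $h_0=by$ with $b>0$.

The field $\nabla h/|\nabla h|^2$ is complete, so each level of $h$ is connected. It is a single properly embedded orbit, along which $y=o(|x|)$. On each vertical line $h$ runs from $-\infty$ to $+\infty$, so the orbit crosses that line from left to right with total intersection number one. Hence $x\to+\infty$ along every forward orbit. Extend $dx$ to a constant 1-form on $K$ and apply Lem.~\ref{lem:average}.
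\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}

By Prop.~\ref{prop:core} and Lem.~\ref{lem:covered}, it suffices to cover every piece $K$ of the core. Regular tori, axes and pieces of type (a) have an adapted 1-form nearby, so they are covered by Lem.~\ref{lem:cutoff}. Pieces of type (b) are covered by Lem.~\ref{lem:dense}.

Let $K$ be of type (c) and apply Prop.~\ref{prop:dichotomy}. If $K$ consists of slow orbits, Lem.~\ref{lem:circle} gives an adapted 1-form near $K$. Otherwise all periodic orbits in $K$ are fast, and they are covered by Lem.~\ref{lem:fast}. Every regular leaf in $K$, and every orbit in $K\cap\{\nu=0\}$, has one of them in its closure. It therefore meets the open set of covered points, and it lies in that set by Lem.~\ref{lem:covered}. \qed

\section{Reeb cylinders are the only obstruction to an adapted 1-form}\label{sec:eta}

We now prove Thm.~\ref{thm:eta} and deduce Cor.~\ref{cor:global}. Necessity is the Stokes argument of \cite{CV,PDP}. Here it also applies to cylinders on which $\nu$ vanishes identically.

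\begin{proof}[Proof of Thm.~\ref{thm:eta}]
Write $\nu=d\psi$. For each constant $c$, the set $\Sigma_c=M_0\cap\{\psi=c\}$ is an embedded surface whose components are leaves.

\emph{Necessity.} Let $R\subset C$ be a Reeb cylinder. Since its orbits converge to $\gamma_+$, the function $\psi$ has a constant value $c$ on $R$. The orbits $\gamma_\pm$ are not axes, as no other orbit converges to an axis. So they are of analytic type. Each has a half-branch which is not fixed, so they lie outside $M_0$. By \eqref{eq:isolated} and invariance, $R\subset\Sigma_c$. It is open and closed there, so it is a leaf.

An adapted 1-form $\eta$ is closed on regular leaves, and by continuity on critical leaves. Take loops $\ell_z$ and $\ell_{z'}$ in the two ends of $R$. By Defn.~\ref{def:Reeb} they represent opposite generators of $H_1(R)$. Letting them tend to $\gamma_\pm$ gives
\[q_{\gamma_+}\int_{\gamma_+}\eta+q_{\gamma_-}\int_{\gamma_-}\eta=0,\]
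which contradicts $\eta(B)>0$.

\emph{Sufficiency.} It is enough to find a closed 1-form positive on $B$ near each piece $K$ of the core. Indeed, a finite sum of these forms, multiplied by the functions of Lem.~\ref{lem:cutoff}, is adapted near the core, and Prop.~\ref{prop:core} applies. Case (b) is impossible for exact $\nu$, so only case (c) remains.

The function $\psi$ is locally constant on $K\cap\{\nu=0\}$. By (c) it takes finitely many values on $K$, so it has a constant value $c$ there. By Schwartz's theorem in $\Sigma_c$, both limit sets of any orbit in $K$ contain a periodic orbit.

Suppose that the forward orbit of a non-periodic point $p\in K$ accumulates on a periodic orbit $\gamma$. Then it meets some half-branch of $\gamma$ arbitrarily close to $0$. This half-branch is not fixed. It is not repelled either, since flowing backwards would then place $p$ arbitrarily close to $\gamma$. So it is attracted. Likewise the backward orbit of $p$ meets a repelled half-branch. These conditions are open in $\Sigma_c$. Hence the set $Y$ of periodic points of $K$ is compact, and Lem.~\ref{lem:circle}(2) provides a class $[\eta_0]\in H^1(Y)$.

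Consider the exact sequence
\[H^1(K)\longrightarrow H^1(Y)\overset{\delta}{\longrightarrow}H^2_c(K\setminus Y).\]
The set $K\setminus Y$ is closed in the surface $\Sigma_c\setminus Y$. A proper closed subset of a connected surface has $H^2_c=0$. So the last group is the direct sum of the groups $H^2_c(R)$, over the components $R$ of $\Sigma_c\setminus Y$ which lie in $K$.

Fix such an $R$. Each cycle of attracted half-branches in $R$ sweeps out an annulus. The basins of these annuli are open and partition $R$, so there is exactly one annulus. The same holds for repelled half-branches. A transverse circle in either annulus meets each orbit of $R$ once. Thus $R$ is a cylinder with these annuli as its ends. The integral of $\delta[\eta_0]$ over $R$ is the sum of the integrals of $\eta_0$ over two loops $\ell_z,\ell_{z'}$ in the ends, taken with the boundary orientation. Each integral is $\pm1$, and the signs agree exactly when $R$ is a Reeb cylinder.

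By hypothesis, then, $\delta[\eta_0]=0$. So there is a closed form near $K$ with positive integral over every periodic orbit in $K$. Every other forward orbit in $K$ converges to a periodic one, so Lem.~\ref{lem:average} completes the proof.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:global}]
The pieces of the saturated set $M$ are the regular tori, the axes and the components of $M\setminus\TT$. All are compact, so Thm.~\ref{thm:main} gives a conformal symmetry near each. By Lem.~\ref{lem:cutoff}, there are countably many compactly supported solutions of \eqref{eq:linear} with $f\geq0$ such that the sets $\{f>0\}$ cover $M$. Their sum, with sufficiently small positive coefficients, converges in $C^\infty$ and has $f>0$. For adapted 1-forms, apply Thm.~\ref{thm:eta} in a neighbourhood of each component of $M\setminus\TT$ and sum in the same way.
\end{proof}

\section{Counter-examples}\label{sec:examples}

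This section proves Thm.~\ref{thm:sharp} and shows that exactness is needed in Thm.~\ref{thm:eta}. We begin with the simpler examples, which are invariant under rotation.

Let $N$ be a planar domain with $\omega=dx\wedge dy$, and define $X_H$ by $\iota_{X_H}\omega=dH$. Functions $H,g,\psi$ on $N$ with $dH\wedge d\psi=0$ give a flux system on $M=N\times\R/\Z$:
\begin{equation}\label{eq:model}
B=X_H+g\,\partial_\varphi,\qquad\nu=d\psi,\qquad\mu=\omega\wedge d\varphi.
\end{equation}
Let $(\vartheta,f)$ solve \eqref{eq:linear} with $f>0$, put $W=\vartheta(\partial_x,\partial_y)$, and denote averages over $\varphi$ by a bar. Then $\bar\vartheta=\bar W\omega+\kappa\wedge d\varphi$ for a closed 1-form $\kappa$ on $N$, and \eqref{eq:linear} gives
\begin{equation}\label{eq:averaged}
g\,\kappa=\bar W\,dH+\bar f\,d\psi.
\end{equation}
In our examples $g\neq0$ on a dense set. Hence $\kappa=\lambda\,d\psi$ on $\{d\psi\neq0\}$, where $\lambda$ is smooth and constant along connected level curves.

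\subsection{Three rotationally invariant examples}

\begin{example}[Part 2 of Thm.~\ref{thm:sharp}]
Take $N=\R^2$, $\psi=(1-x^2)e^y$, $H=\psi^2$ and $g=x$. Neither $B$ nor $d\psi$ vanishes. On the lines $x=\pm1$ we have $dH=0$, so \eqref{eq:averaged} gives $\lambda(-1,0)<0<\lambda(1,0)$. But for $|x|<1$, the points $(\pm x,0)$ lie on one connected level curve. By continuity $\lambda(-1,0)=\lambda(1,0)$, a contradiction.
\end{example}

\begin{example}[Part 3 of Thm.~\ref{thm:sharp}]
Take $\psi=\frac12y^2-x^2+x^4$, $N=\{\psi\leq1\}$, $H=(\psi+\frac18)^2$ and $g=x+\frac14$. The critical set of $H$ consists of the points $(0,0)$ and $(\pm2^{-1/2},0)$ and the two ovals $\{\psi=-\frac18\}$, on which $|x|>\frac13$. So $B$ has no zero. The positive levels of $\psi$ are connected, so $\kappa$ is invariant under $x\mapsto-x$ on $\{\psi>0\}$. If $u$ and $f$ are analytic, so is $\kappa$, and the invariance holds on all of $N$. However, \eqref{eq:averaged} gives $g\lambda>0$ on both ovals, where $g$ has opposite signs. This is a contradiction.
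\end{example}

\begin{example}\label{ex:irrational}
Let $(N,\omega)$ be a closed surface of genus two. Let $\nu$ be a closed 1-form on it with two non-degenerate saddles, no saddle connection and dense leaves. Put $B=X+g\partial_\varphi$, where $\iota_X\omega=\nu$ and $g$ has opposite signs at the saddles. No orbit joins two periodic orbits, so there is no Reeb cylinder. The average of an adapted 1-form would be $A\,d\varphi$ plus a form on $N$, with $dA\wedge\nu=0$. Then $A$ is constant, while $Ag>0$ at both saddles. So there is no adapted 1-form.
\end{example}

\subsection{A smooth flux system with no conformal symmetry}

We prove part 1 of Thm.~\ref{thm:sharp}. We start from a system \eqref{eq:model} with $\psi=H^2$, and insert thin island chains accumulating on the two circles $x=\pm2$, $y=0$. The islands will force $\partial_y^6W=0$ on these circles, which \eqref{eq:averaged} forbids.

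\emph{Step 1: a potential well.} Let $\Theta$ be a smooth, positive, non-decreasing function on $[0,\infty)$ with $\Theta(e)=e^2$ near $e=1$. Then
\[\xi(v)=v\int_0^1\Theta(v^2t)(1-t)^{-1/2}\,dt\]
is an odd diffeomorphism of $\R$. Put $V_0=(\xi^{-1})^2$. By Abel's integral formula, the region $\{y^2+V_0(x)\leq e\}$ has area
\begin{equation}\label{eq:Abel}
2\int_0^e\frac{\xi(\sqrt v)}{\sqrt{e-v}}\,dv=2\pi\int_0^e\Theta(t)\,dt.
\end{equation}

\emph{Step 2: the invariant system.} Choose disjoint closed intervals $J_n\subset(2,3)$ converging to $2$, with midpoints $x_n$ and middle thirds $J_n'$. Choose a smooth even function $V_1\geq0$ which vanishes on $[-2,2]$ and on each $J_n'$, is positive at the endpoints of each $J_n$, and equals $x^2$ for $x\geq3$. Let $\chi_n\geq0$ be supported inside $J_n$ and equal to $1$ on $J_n'$. Take $l_n>0$ so small that $V_0((x-x_n)/l_n)>2$ at the endpoints of $J_n'$. Define an even function by
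\[V(x)=V_1(x)+\sum_n\epsilon_n\chi_n(x)\,V_0\!\left(\frac{x-x_n}{l_n}\right),\qquad x\geq0.\]
The positive numbers $\epsilon_n$, and then $\epsilon_n'$ and $\epsilon_n''$ below, are chosen so small that each change made at stage $n$ has $C^{n+12}$ norm below $2^{-n}$. All resulting objects are then smooth.

Let $b(x)\geq0$ be supported in $(-1,1)$, with $b(0)>0$ and $b'(0)\neq0$. Let $g(x)$ vanish only at $0$ and equal $\pm1$ for $\pm x\geq1$. Put
\[E=y^2+V(x),\qquad H=E^3+b(x)y.\]
Let $N$ be a large sublevel set of $H$, which is a disc with regular boundary. Since $dH\neq0$ on $\{x=0\}$, the field $B_0=X_H+g\partial_\varphi$ has no zero.

Over $J_n'$, the oval $\{E=\epsilon_ne\}$ encloses $l_n\sqrt{\epsilon_n}$ times the area \eqref{eq:Abel}, and $H=\epsilon_n^3e^3$ on it. The period of $X_H$ is the derivative of this area with respect to $H$. So on an annulus $A_n$ around the oval $\{E=\epsilon_n\}$, the period is the constant $\frac{2\pi}{3}l_n\epsilon_n^{-5/2}$. We choose $\epsilon_n$ so that it is an even integer.

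\emph{Step 3: the islands.} We describe the changes for $x>0$. The same changes are made for $x<0$, with $-\varphi$ in place of $\varphi$. Fix $\delta_n>0$ such that $V_1>2\delta_n$ at the endpoints of $J_n$; we may assume $2\epsilon_n<\delta_n$. Let $\zeta$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Over $J_n$, replace $\psi=H^2=E^6$ by
\[\psi=\bigl(E-\epsilon_n\zeta(E/\delta_n)\bigr)^6.\]
This is still a first integral of $B_0$. On $A_n$ it equals $z^6$, where $z=E-\epsilon_n$.

Let $t$ be the time along $X_H$ on $A_n$, measured from the upper half of the line $x=x_n$. The function $\theta=t-\varphi\in\R/\Z$ is well defined, and $B_0$ preserves both $z$ and $\theta$. By symmetry, $t$ is half a period on the lower half of that line. So $\theta=-\varphi$ on both halves. On $A_n\times\R/\Z$ put
\[h=z^2-\epsilon_n'\zeta_n(z)\sin^2\pi\theta,\qquad\psi=h^3,\qquad B=B_0+\epsilon_n''F_n(h)X_h,\]
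where $X_h$ is computed at fixed $\varphi$. Here $\zeta_n$ and $F_n$ are bump functions equal to $1$ near $0$, chosen so that the changes are compactly supported in $A_n\times\R/\Z$. We take $\epsilon_n'$ so small that $\zeta_n=1$ near the set $\Gamma_n=\{h=0\}$.

The result is a tangential flux system $(B,d\psi,\mu)$ on a solid torus, with $B$ nowhere zero. Since $\partial_y^{12}(H^2)=12!$, we have $\partial_y^{12}\psi>0$ everywhere. On $\Gamma_n$, the derivative $B(\theta)$ is a non-vanishing multiple of $z$. So every orbit in $\Gamma_n$ converges to the single periodic orbit $\{z=0,\ \theta=0\}$. Consequently, every continuous $B$-invariant function on $\Gamma_n$ is constant.

\emph{Step 4: the contradiction.} Suppose that $(\vartheta,f)$ solves \eqref{eq:linear} with $f>0$. Where $g=\pm1$ we have
\[\vartheta=g\,(W\beta+f\,d\psi\wedge d\varphi),\]
because both sides have the same contraction with $B$ and the same $dx\wedge dy$ component. Closedness gives $B(W)\mu=-df\wedge d\psi\wedge d\varphi$. Hence $B(W)$ is divisible by $h^2$ near $\Gamma_n$.

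It follows that $W$ has a constant value $c_0$ on $\Gamma_n$. Near each point of $\Gamma_n$, the function $h$ is a coordinate or a product of two coordinates. So $W=c_0+hW_1$ with $W_1$ smooth. Now $B(W_1)$ is divisible by $h$, so $W_1$ has a constant value $c_1$ on $\Gamma_n$. Therefore
\[W=c_0+c_1h+O(h^2)\quad\text{near }\Gamma_n.\]

Fix $\varphi\neq0$ in $\R/\Z$ and restrict to the line $x=x_n$. Near $\Gamma_n$, the function $h$ equals the quartic $p(y)=(y^2-\epsilon_n)^2-\epsilon_n'\sin^2\pi\varphi$, which has four simple real zeros. At each of them, $W(x_n,y,\varphi)-c_0-c_1p(y)$ vanishes to second order. By Rolle's theorem, $\partial_y^6W$ vanishes at a point of this line with $|y|\leq\sqrt{2\epsilon_n}$. Let $n\to\infty$, and argue in the same way for $x<0$. We obtain
\begin{equation}\label{eq:six}
\partial_y^6\bar W(\pm2,0)=0.
\end{equation}

On the strip $|x|\leq2$ the system is still of the form \eqref{eq:model}, with $H=y^6+b(x)y$ and $\psi=H^2$. For $y>0$ we have $H_y>0$, and the small positive levels of $H$ are graphs over $[-2,2]$. Hence $\lambda(2,y)=\lambda(-2,y)$ for small $y>0$. At $x=\pm2$, Equation \eqref{eq:averaged} reads $\pm2y^6\lambda=\bar W+2y^6\bar f$. Adding the two equations gives
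\[\bar W(2,y)+\bar W(-2,y)=-2y^6\bigl(\bar f(2,y)+\bar f(-2,y)\bigr).\]
The sixth derivative of the right side at $y=0$ is negative, which contradicts \eqref{eq:six}. This completes the proof of Thm.~\ref{thm:sharp}. \qed

\section{Discussion}\label{sec:discussion}

For a magnetic field with an analytic or Morse--Bott flux function, Thm.~\ref{thm:main} gives one smooth rescaling and one smooth symmetry across islands, X-lines and a bounded region of open field lines. The existence of a conformal symmetry therefore places no further constraint on such a field. Adapted 1-forms are more restrictive, and Thm.~\ref{thm:eta} measures the difference. The polynomial example with two Reeb cylinders in \cite[Sec.~IV]{PDP} has a symmetry by construction. Thm.~\ref{thm:main} shows that any other non-vanishing divergence-free field with the same integral has a conformal symmetry too.

Three problems are not settled here. The first is the behaviour at zeros of $B$: our results apply only after an open neighbourhood of the zeros is removed. The second is a geometric criterion for adapted 1-forms when $\nu$ is not exact. Example~\ref{ex:irrational} shows that it must compare the orientations of periodic orbits which are linked only through dense leaves. The third is to decide which smooth flux systems outside the analytic class have a conformal symmetry. Part 1 of Thm.~\ref{thm:sharp} shows that a bound on the order of vanishing of $\nu$ is not enough.

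\begin{thebibliography}{99}

\bibitem{HM} G. Haller and I. Mezi\'c, Reduction of three-dimensional, volume-preserving flows with symmetry, Nonlinearity \textbf{11}, 319 (1998).

\bibitem{BDM} J. W. Burby, N. Duignan and J. D. Meiss, Integrability, normal forms, and magnetic axis coordinates, J. Math. Phys. \textbf{62}, 122901 (2021).

\bibitem{PDP} D. Perrella, N. Duignan and D. Pfefferl\'e, Existence of global symmetries of divergence-free fields with first integrals, arXiv:2303.03191 (2023).

\bibitem{LY} L. Lerman and E. Yakovlev, On interrelations between divergence-free and Hamiltonian dynamics, arXiv:1804.10375 (2018).

\bibitem{PPS} D. Perrella, D. Pfefferl\'e and L. Stoyanov, Linearisability of divergence-free fields along invariant 2-tori, arXiv:2203.04137 (2022).

\bibitem{MS} D. Murari and N. Sansonetto, From Euler--Jacobi to Bogoyavlensky and back, arXiv:2503.21950 (2025).

\bibitem{CV} K. Cieliebak and E. Volkov, A note on the stationary Euler equations of hydrodynamics, Ergodic Theory Dynam. Systems \textbf{37}, 454 (2017).

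\bibitem{PRT} D. Peralta-Salas, A. Rechtman and F. Torres de Lizaur, A characterization of 3D steady Euler flows using commuting zero-flux homologies, arXiv:1904.00960 (2019).

\bibitem{Zung} N. T. Zung, A note on degenerate corank-one singularities of integrable Hamiltonian systems, Comment. Math. Helv. \textbf{75}, 271 (2000).

\bibitem{Mak} S. Maksymenko, Hamiltonian vector fields of homogeneous polynomials in two variables, arXiv:0709.2511 (2007).

\bibitem{KM} E. Kudryavtseva and N. Martynchuk, Existence of a smooth Hamiltonian circle action near parabolic orbits, arXiv:2106.04838 (2021).

\bibitem{MV} N. Martynchuk and S. V\~u Ng\d{o}c, On the symplectic geometry of $A_k$ singularities, arXiv:2305.01814 (2023).

\bibitem{Schwartzman} S. Schwartzman, Asymptotic cycles, Ann. of Math. \textbf{66}, 270 (1957).

\bibitem{Milnor} J. Milnor, \emph{Singular Points of Complex Hypersurfaces} (Princeton University Press, 1968).

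\bibitem{Wall} C. T. C. Wall, \emph{Singular Points of Plane Curves} (Cambridge University Press, 2004).

\bibitem{Sullivan} D. Sullivan, A homological characterization of foliations consisting of minimal surfaces, Comment. Math. Helv. \textbf{54}, 218 (1979).

\bibitem{Bredon} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed. (Springer, 1997).

\bibitem{Takens} F. Takens, Forced oscillations and bifurcations, Comm. Math. Inst. Rijksuniv. Utrecht \textbf{3}, 1 (1974).

\bibitem{MM} J.-F. Mattei and R. Moussu, Holonomie et int\'egrales premi\`eres, Ann. Sci. \'Ecole Norm. Sup. \textbf{13}, 469 (1980).

\bibitem{Schwartz} A. J. Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds, Amer. J. Math. \textbf{85}, 453 (1963).

\bibitem{Rosenberg} H. Rosenberg, Foliations by planes, Topology \textbf{7}, 131 (1968).

\bibitem{LB} F. Laudenbach and S. Blank, Isotopie de formes ferm\'ees en dimension trois, Invent. Math. \textbf{54}, 103 (1979).

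\end{thebibliography}

\end{document}
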